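\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
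\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}

\title{Derived equivalences of posets and abstract stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which derived equivalences of finite posets are formal consequences of stability. A derived equivalence over the integers extends to all stable homotopy theories if and only if a single obstruction class, defined on the order complex, vanishes. This is automatic for posets with a least or a greatest element. In general the obstruction cannot be avoided: there are finite posets which are derived equivalent over every ring but not over the sphere spectrum. Nevertheless, the stable homotopy type of the order complex is always an integral derived invariant. We also show that derived equivalence of finite posets depends on the ground field.
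\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A basic discovery of representation theory is that diagrams of different shapes can carry the same homological information. The first examples come from the reflection functors of Bernstein, Gelfand, and Ponomarev \cite{BGP}, which turn a sink of a quiver into a source and which induce equivalences of derived categories \cite{Happel}. Many further derived equivalences are known between incidence algebras of finite posets. Ladkani \cite{Lad-universal} observed that a number of them do not depend on the ground field, and even hold with coefficients in arbitrary abelian categories.

Abstract homotopy theory suggests a reason for this independence. Reflection functors are assembled from finite limits and finite colimits, and they are invertible because cofibers and fibers are inverse to each other. This property is equivalent to \emph{stability} \cite{GPS}. By a theorem of Groth \cite{Groth} (see also \cite{GSh}), so is the commutativity of homotopy finite limits with homotopy finite colimits. Reflection functors are therefore available for diagrams of spectra, and in every other stable homotopy theory. One would like to know how far this explanation reaches.

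\vspace{2mm}
\textbf{Question:} Which derived equivalences are formal consequences of stability? In particular, if two finite posets are derived equivalent over every ring, do they have equivalent representations in every stable homotopy theory?
\vspace{2mm}

We use stable $\infty$-categories as our model for stable homotopy theories (see Remark~\ref{rmk:derivators} for derivators). Following Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS-basic}, two shapes $P$ and $Q$ are \emph{strongly stably equivalent} if there are equivalences $\C^P\simeq\C^Q$ for all stable $\C$, naturally with respect to exact functors. For a commutative ring spectrum $R$, we call $P$ and $Q$ \emph{$R$-equivalent} if $\Mod_R^P$ and $\Mod_R^Q$ are equivalent as $R$-linear $\infty$-categories. For finite posets, $\Z$-equivalence is derived equivalence of the integral incidence algebras, and it implies derived equivalence over every ring. Equivalence over the sphere spectrum $\bS$ is strong stable equivalence.

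Strong stable equivalences have so far been constructed one family at a time. This was done for Dynkin quivers of type~$A$, trees, acyclic quivers, and more general reflections in \cite{GS-basic,GS-tree,GS-A,GS-acyclic}, for Grothendieck constructions in \cite{DJW}, and for Verdier duality on posets in \cite{Aoki}. We are not aware of an earlier general criterion, or of a derived equivalence of finite posets which was known not to be strongly stable. The following theorem supplies both. We write $|Q|$ for the order complex of $Q$, and $\SL_1\bS$ for the identity component of the space of units of $\bS$. Thus $B^2\SL_1\bS$ is $2$-connected and has $\pi_{n+2}=\pi_n\bS$ for $n\geq1$.

\begin{thm*}
\leavevmode
\begin{enumerate}
\item Every $\Z$-equivalence $f$ between finite posets $Q$ and $P$ determines a class
\[
\tau(f)\in[\,|Q|,B^2\SL_1\bS\,],
\]
and $f$ comes from a strong stable equivalence if and only if $\tau(f)=0$. This holds for all $f$ if $H^{n+2}(|Q|;\pi_n\bS)=0$ for $n\geq 1$, for instance if $Q$ has a least or a greatest element.
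\item If finite posets $P$ and $Q$ are $\Z$-equivalent, then $\Sigma^\infty_+|P|\simeq\Sigma^\infty_+|Q|$. If they are $\F_p$-equivalent, then this is true after $p$-completion.
\item There are finite posets which are $\Z$-equivalent but not strongly stably equivalent. For any given $t\geq 0$, they can be chosen to be equivalent over the truncated sphere $\tau_{\leq t}\bS$ and over complex cobordism.
\item For every finite spectrum $F$ there are finite posets which are $R$-equivalent if and only if $R\otimes F=0$. In particular, derived equivalence of finite posets depends on the ground field.
\end{enumerate}
\end{thm*}

These statements are proved in Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:lift}, Theorem~\ref{thm:type}, Corollary~\ref{cor:counter}, and Theorem~\ref{thm:cube}, respectively. Note that (iii) excludes all equivalences between the two categories of diagrams of spectra, and not only the lifts of one given derived equivalence.

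\vspace{2mm}
\textbf{Answer:} For finite lattices, and more generally for finite posets with acyclic order complex, every integral derived equivalence is a formal consequence of stability, in an essentially unique way. For arbitrary finite posets this is false, and the failure is measured exactly by $\tau$. Every non-zero element in the image of the $J$-homomorphism in positive degrees gives rise to a counterexample.
\vspace{2mm}

The proofs draw on several earlier ideas. Rickard \cite{Ric-lift} showed that tilting complexes lift along deformations of algebras, at the price of deforming their endomorphism algebras. Gerstenhaber and Schack \cite{GeSch} identified the Hochschild cohomology of an incidence algebra with the cohomology of its order complex. Parts (i) and (ii) result from applying these two ideas to the map $\bS\to\Z$. Part (iii) rests on a reflection functor in which the set of neighbors of a sink is replaced by a closed manifold. Reading Poincar\'e duality as a comparison of limits with colimits is familiar from \cite{Klein} and, for posets, from \cite{Aoki}. A different appearance of the $J$-homomorphism in the calculus of cofibers can be found in \cite{Lur-rotation}.

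In \S\ref{sec:kernels} we fix notation and discuss two invariants of $R$-equivalence. In \S\ref{sec:lifting} we construct the obstruction class and prove (i) and (ii). The counterexamples of (iii) are the subject of \S\ref{sec:reflection}, and in \S\ref{sec:cubes} we deduce (iv) from the calculus of bicartesian cubes.

\vspace{2mm}
\textbf{Prerequisites.} We use stable $\infty$-categories and modules over ring spectra as developed in \cite{HA}. All ring spectra are $\mathbb{E}_\infty$-rings, and ordinary commutative rings are identified with their Eilenberg--MacLane spectra. Limits, colimits, and tensor products are always derived. The facts from deformation theory which we need are recalled in \S\ref{sec:lifting}.

\section{Kernels, cones, and centers}
\label{sec:kernels}

In this section we collect some standard facts about diagrams of modules, and we describe the two invariants which will be used to tell posets apart.

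Let $R$ be a ring spectrum and let $A$ be a \textbf{homotopy finite} category, by which we mean that the nerve of $A$ is a finite simplicial set. For $X,Y\in\Mod_R^A$ the $R$-module $\hom(X,Y)$ is a finite limit of modules of the form $\hom(X_a,Y_b)$. It follows that the compact objects of $\Mod_R^A$ are the diagrams of perfect modules. For such diagrams $\hom(X,Y)$ is perfect, and its formation commutes with base change.

All $R$-linear functors between categories of the form $\Mod_R^A$ are understood to preserve colimits. Restriction to representable diagrams identifies $R$-linear functors $f\colon\Mod_R^A\to\Mod_R^B$ with their \textbf{kernels}
\[
\big((a,b)\mapsto f(R[A(a,-)])_b\big)\in\Mod_R^{A^\op\times B}.
\]
The functor is recovered from its kernel by a coend over $A$.

\begin{defn}
An \textbf{$R$-equivalence} between homotopy finite categories $A$ and $B$ is an $R$-linear equivalence $\Mod_R^A\simeq\Mod_R^B$.
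\end{defn}

\begin{prop}\label{prop:known}
Let $A$ and $B$ be homotopy finite categories.
\begin{enumerate}
\item An $R$-equivalence induces equivalences $\C^A\simeq\C^B$, naturally in the stable $\Perf_R$-linear $\infty$-category $\C$. In particular, $A$ and $B$ are $\bS$-equivalent if and only if they are strongly stably equivalent.
\item For a commutative ring $k$, the categories $A$ and $B$ are $k$-equivalent if and only if the $k$-algebras $kA$ and $kB$ are derived equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
An equivalence and its inverse preserve compact objects, so their kernels are diagrams of perfect modules. The corresponding coends are finite colimits. They hence make sense in $\C$, are preserved by exact linear functors, and define mutually inverse functors. This proves (i). Statement (ii) follows from Rickard's theorem \cite{Ric-functors} that derived equivalent $k$-algebras which are projective over $k$ are related by an invertible complex of bimodules.
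\end{proof}

\begin{rmk}\label{rmk:derivators}
Strong stable equivalence was originally defined using stable derivators. An invertible kernel over $\bS$ acts on these as well, see \cite{GS-A}. Conversely, an equivalence between the derivators of $\Sp^A$ and $\Sp^B$ comes from an equivalence of $\infty$-categories \cite{Renaudin}. Our counterexamples are therefore also counterexamples for the original definition.
\end{rmk}

\begin{notn}
Let $P$ be a finite poset. For a convex subset $S\subseteq P$ we denote by $\one_S\in\Mod_R^P$ the constant diagram on $S$ with value $R$, extended by zero. This extension is a left Kan extension if $S$ is an up-set, and a right Kan extension if $S$ is a down-set. The representable diagrams are the $\one_{\geq x}$. For an up-set $U$ we have $\hom(\one_U,X)\simeq\Lim_UX$, and there are cofiber sequences
\[
\one_{S\cap U}\to\one_S\to\one_{S\smallsetminus U}.
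\]
Taking $S=P$ and passing to limits gives
\begin{equation}\label{eq:relative}
\Lim_P\one_U\simeq\fib\big(R^{|P|}\to R^{|P\smallsetminus U|}\big)\simeq\big(R\otimes\Sigma^\infty(|P|/|P\smallsetminus U|)\big)^\vee,
\end{equation}
where $(-)^\vee$ denotes the $R$-linear dual.
\end{notn}

Given a finite family $(U_a)_{a\in I}$ of up-sets in $P$, we can \textbf{adjoin minimal elements below the $U_a$}. The result is the poset $P\sqcup I$ whose only new relations are $a<u$ for $u\in U_a$. Dually, we can adjoin maximal elements above a family of down-sets $(D_a)_{a\in I}$.

\begin{lem}\label{lem:cones}
If $P'$ is obtained from $P$ by adjoining minimal elements below up-sets $U_a$, then $\Mod_R^{P'}$ is $R$-linearly equivalent to the $\infty$-category of diagrams $X\in\Mod_R^P$ together with maps of modules $V_a\to\Lim_{U_a}X$, $a\in I$. Dually, adjoining maximal elements above down-sets $D_a$ amounts to adding maps $\colim_{D_a}X\to V_a$.
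\end{lem}
\begin{proof}
The nerve of $P'$ is obtained from that of $P$ by attaching a cone on the nerve of each $U_a$. An extension of $X|_{U_a}$ to this cone is the same as a map to $\Lim_{U_a}X$.
\end{proof}

Our first invariant is the \textbf{center} $\End(\id)$ of $\Mod_R^P$, formed in the $\infty$-category of $R$-linear endofunctors. Its computation is a spectral version of \cite{GeSch}.

\begin{lem}\label{lem:center}
Let $S$ be a full subposet of $P$ and let $\iota_S\colon\Mod_R^S\to\Mod_R^P$ be left Kan extension. There is an equivalence of associative $R$-algebras $\End(\iota_S)\simeq R^{|S|}$, compatible with restriction to smaller subposets. In particular, the $R$-algebra $R^{|P|}$ is invariant under $R$-equivalences.
\end{lem}
\begin{proof}
The kernel of $\iota_S$ is $\one_W$ for the up-set $W=\{(x,y)\mid x\leq y\}$ of $S^\op\times P$, so $\End(\iota_S)\simeq R^{|W|}$. The projection $W\to S^\op$ is an opfibration whose fibers $P_{\geq x}$ are contractible. It is a homotopy equivalence by Quillen's Theorem~A.
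\end{proof}

The second invariant consists of the transformations from the Serre functor to the identity. In $\Mod_R^{P^\op\times P}$ we set
\[
\Delta=\one_{\{(x,y)\,\mid\, x\leq y\}},\qquad\nabla=\one_{\{(x,y)\,\mid\, y\leq x\}},\qquad\Theta_R(P)=\hom(\nabla,\Delta).
\]
We abbreviate $\Theta=\Theta_\bS$. This is a finite spectrum, and $\Theta_R(P)\simeq R\otimes\Theta(P)$.

\begin{lem}\label{lem:theta}
The $R$-module $\Theta_R(P)$ is invariant under $R$-equivalences. Moreover, $\Theta(P^\op)\simeq\Theta(P)$.
\end{lem}
\begin{proof}
For a kernel $M$ let $\tr(M)=\int^xM(x,x)$. Since $\nabla(x,y)=R^{P(y,x)}$, there is a natural equivalence
\[
\hom(M,\nabla)\simeq\Big(\int^{x,y}M(x,y)\otimes R[P(y,x)]\Big)^{\!\vee}\simeq\tr(M)^\vee.
\]
By the Fubini theorem for coends, $\tr(fg)\simeq\tr(gf)$ naturally in $f$ and $g$. Conjugation by an $R$-equivalence thus preserves $\tr$, and hence the representing object $\nabla$. It also preserves $\Delta$, which is the kernel of the identity. This proves the first claim. The second follows by exchanging the two coordinates.
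\end{proof}

\section{Stability and lifts of derived equivalences}
\label{sec:lifting}

In this section we decide when a derived equivalence lifts to the sphere spectrum. The images of the representable diagrams always lift, and uniquely so up to equivalence. The only difficulty is to choose these lifts coherently.

Throughout the section, $R\to k$ is one of the following maps:
\begin{itemize}
\item the truncation $R\to\pi_0R$ of a connective ring spectrum, such as $\bS\to\Z$;
\item the map $\bS_p\to\F_p$, where $\bS_p$ is the $p$-complete sphere.
\end{itemize}
A \textbf{lift} of $X\in\Perf_k^A$ is a diagram $\tilde X\in\Perf_R^A$ together with an equivalence $k\otimes_R\tilde X\simeq X$. Lifts of functors are defined in terms of their kernels.

\begin{lem}\label{lem:nakayama}
\leavevmode
\begin{enumerate}
\item A map of perfect $R$-modules is an equivalence if its base change to $k$ is one.
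\item If $L$ is a lift of the module $k$, then $\pi_0L\to k$ is surjective, and every preimage of $1$ defines an equivalence $R\to L$.
\item Every lift of a $k$-equivalence between homotopy finite categories is an $R$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The lowest non-zero homotopy group $\pi_jM$ of a non-zero perfect $R$-module is finitely generated, and $\pi_j(k\otimes_RM)$ is its reduction along $\pi_0R\to k$. This reduction is non-zero by Nakayama's lemma, which proves (i). It also shows that $L$ in (ii) is connective and that $\pi_0L\to k$ is surjective. The remainder of (ii) follows from (i).

Let $\tilde f$ be as in (iii). The right adjoint of $\tilde f$ is computed by mapping out of the values of $\tilde f$ on representables. Hence it preserves colimits and perfect diagrams, and it commutes with base change. By (i), the unit and the counit are invertible on perfect diagrams, and therefore on all diagrams.
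\end{proof}

We recall two facts from deformation theory. The first concerns a connective ring spectrum $R'$ with a map $R'\to k$ which is surjective on $\pi_0$. A square-zero extension $R''\to R'$ by $\Sigma^nM$, where $n\geq0$ and $M$ is a discrete $k$-module, is a pullback
\[
R''\simeq R'\times_Tk,\qquad T=k\oplus\Sigma^{n+1}M,
\]
of ring spectra over $k$, in which $k\to T$ is the trivial section. Examples are $\tau_{\leq n}R\to\tau_{\leq n-1}R$ with $k=\pi_0R$ and $M=\pi_nR$, and $\Z/p^{j+1}\to\Z/p^j$ with $n=0$ and $k=M=\F_p$ \cite[\S7.4.1]{HA}. In this situation there is an equivalence \cite[\S16.2]{SAG}
\begin{equation}\label{eq:patching}
\Perf_{R''}\simeq\Perf_{R'}\times_{\Perf_T}\Perf_k.
\end{equation}
The second fact is that
\begin{equation}\label{eq:complete}
\Perf_R\simeq\Lim_n\Perf_{\tau_{\leq n}R}\qquad\text{and}\qquad\Perf_{\Z_p}\simeq\Lim_j\Perf_{\Z/p^j};
\end{equation}
see \cite[\S2.7.3, \S19.2.1]{SAG} and \cite[\S4]{Bhatt}.

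As usual, an object $X$ is \textbf{exceptional} if the unit map from the ground ring to $\End(X)=\hom(X,X)$ is an equivalence.

\begin{lem}\label{lem:lift}
Let $A$ be a homotopy finite category and let $X\in\Perf_k^A$.
\begin{enumerate}
\item If $k=\pi_0R$ and $\pi_{-n-2}(\End(X)\otimes_k\pi_nR)=0$ for all $n\geq1$, then $X$ admits a lift.
\item If $X$ is exceptional, then $X$ admits a lift, and every lift is exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a square-zero extension as above, and suppose that $X$ has been lifted to $X'\in\Perf_{R'}^A$. Let $Y=T\otimes_{R'}X'$. We tensor $Y$ over $T$ with the fiber sequence $\Sigma^{n+1}M\to T\to k$ and restrict scalars along $k\to T$. This gives a fiber sequence
\[
\Sigma^{n+1}M\otimes_kX\to Y\to X
\]
in $\Mod_k^A$, whose boundary map lies in $\pi_{-n-2}(\End(X)\otimes_kM)$. If this group vanishes, then there is a section $X\to Y$. The adjoint map $T\otimes_kX\to Y$ becomes the identity of $X$ after base change to $k=\pi_0T$, so it is an equivalence. By \eqref{eq:patching}, the diagram $X'$ lifts to $R''$.

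Applying this to the Postnikov tower of $R$ and using \eqref{eq:complete}, we obtain (i). Lifts of exceptional objects are exceptional by Nakayama's lemma, and for exceptional $X$ all of the above obstruction groups vanish. This proves (ii) if $k=\pi_0R$. In the remaining case we first lift $X$ along the tower of the rings $\Z/p^j$ to an exceptional object over $\Z_p$, and then apply (i) to $\bS_p\to\Z_p$.
\end{proof}

\begin{con}\label{con:torsor}
Let $G=\Perf_R\times_{\Perf_k}\{k\}$ be the $\infty$-category of lifts of the module $k$. By Lemma~\ref{lem:nakayama} this is a connected $\infty$-groupoid, whose loop space is the fiber of $\mathrm{GL}_1R\to k^\times$. The tensor product makes $G$ an infinite loop space. For $\bS\to\Z$ we have $G=B\SL_1\bS$.

Let $P$ and $Q$ be finite posets and let $f\colon\Mod_k^Q\to\Mod_k^P$ be a $k$-equivalence. We regard its kernel as a functor
\[
E\colon Q^\op\to\Perf_k^P,\qquad E_q=f(\one_{\geq q}).
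\]
For $q\geq q'$ the module $\hom(E_q,E_{q'})$ is free of rank one on the structure map $E_q\to E_{q'}$, and otherwise it is zero. In particular, each $E_q$ is exceptional. We form the pullback of $\infty$-categories
\[
\cL_f=Q^\op\times_{\Perf_k^P}\Perf_R^P.
\]
An object of $\cL_f$ over $q$ is a lift of $E_q$. The tensor product defines an action of $G$ on $\cL_f$ over $Q^\op$.
\end{con}

\begin{thm}\label{thm:obstruction}
The projection $\cL_f\to Q^\op$ is a left fibration whose fibers are $G$-torsors, so that it is classified by a map
\[
\tau(f)\colon|Q|\to BG.
\]
The space of $R$-equivalences lifting $f$ is equivalent to the space of null-homotopies of $\tau(f)$. Thus $f$ lifts if and only if $\tau(f)=0$, and in that case the lifts form a torsor under $\mathrm{Map}(|Q|,G)$.
\end{thm}
\begin{proof}
The fibers are non-empty by Lemma~\ref{lem:lift}. Let $q\geq q'$, and let $X$ and $X'$ be lifts of $E_q$ and $E_{q'}$. Then $\hom(X,X')$ is a lift of $\hom(E_q,E_{q'})=k$. The space of morphisms $X\to X'$ in $\cL_f$ is the fiber of $\Omega^\infty\hom(X,X')\to k$ over $1$, and it is non-empty by Lemma~\ref{lem:nakayama}(ii).

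Let $\varphi$ be such a morphism and let $X''$ be a lift of $E_{q''}$, where $q'\geq q''$. The map
\[
\varphi^\ast\colon\hom(X',X'')\to\hom(X,X'')
\]
becomes the identity of $k$ after base change, and is hence an equivalence. This shows that every morphism of $\cL_f$ is cocartesian. We have also seen that every arrow of $Q^\op$ has a lift with prescribed source, so the projection is a left fibration.

The case $q=q'$ shows that the fibers are connected. For a lift $X$ of $E_q$, the orbit map $L\mapsto L\otimes_RX$ from $G$ to the fiber over $q$ is fully faithful, because $X$ is exceptional. It is therefore an equivalence. So the left fibration corresponds to a functor from $Q^\op$ to the $\infty$-groupoid $BG$ of $G$-torsors, that is, to a map $|Q|\to BG$. Its sections are the null-homotopies of this map.

By the definition of $\cL_f$, a section is the same as a lift of the kernel of $f$. Every such lift is an $R$-equivalence by Lemma~\ref{lem:nakayama}(iii).
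\end{proof}

We write $\Pic_R(Q)$ for the group of equivalence classes of $R$-linear autoequivalences of $\Mod_R^Q$. For $R=\Z$ this is the derived Picard group of the incidence algebra, and for $R=\bS$ it is the spectral Picard group of \cite{GS-A}.

\begin{cor}\label{cor:lift}
Let $P$ and $Q$ be finite posets.
\begin{enumerate}
\item Suppose that $H^{n+2}(|Q|;\pi_n\bS)=0$ for all $n\geq1$. Then every $\Z$-equivalence between $Q$ and $P$ lifts to a strong stable equivalence. If $|Q|$ is acyclic, then the lift is unique up to equivalence.
\item The homomorphism $\Pic_\bS(Q)\to\Pic_\Z(Q)$ has image $\tau^{-1}(0)$, and its kernel is the finite group $[\,|Q|,B\SL_1\bS\,]$. If $|Q|$ is acyclic, then it is an isomorphism.
\item Suppose that $H^n(|Q|;\F_p)=0$ for all $n\geq2$. If $P$ and $Q$ are derived equivalent over $\F_p$, then they are equivalent over $\bS_p$, and hence over $\Z_p$ and $\mathbb{Q}_p$.
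\end{enumerate}
\end{cor}
\begin{proof}
For (i) we apply obstruction theory to $\tau(f)$. Under the hypothesis, all maps $|Q|\to B^2\SL_1\bS$ are null-homotopic. If $|Q|$ is acyclic, then the same is true of all maps $|Q|\to B\SL_1\bS$.

For (ii) we consider base change as a map between spaces of autoequivalences. Its fiber over the identity is $\mathrm{Map}(|Q|,B\SL_1\bS)$. By Lemma~\ref{lem:center}, an automorphism of the identity functor over $\Z$ is a choice of sign on each component of $Q$, and these automorphisms lift to $\bS$. The claim now follows from the long exact sequence of homotopy groups.

In (iii) the space $BG$ is simply connected and its homotopy groups are finitely generated $\Z_p$-modules. Since $|Q|$ is a finite complex, the hypothesis implies that its cohomology with such coefficients vanishes in degrees at least $2$.
\end{proof}

\begin{rmk}
The existence statement in (i) extends to all homotopy finite categories. If $X$ is the kernel of a $\Z$-equivalence between $B$ and $A$, then $\End(X)$ is the Hochschild cochain complex of $\Z B$. By Lemma~\ref{lem:lift}(i) and Lemma~\ref{lem:nakayama}(iii), the equivalence lifts to $\bS$ as soon as
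\[
\mathrm{HH}^{n+2}(\Z B;\Z B\otimes\pi_n\bS)=0\qquad\text{for all }n\geq1.
\]
This holds if $\Z B$ has projective dimension at most $2$ as a bimodule. In particular, it holds for the path category of every finite acyclic quiver.
\end{rmk}

The torsor $\cL_f$ is always locally trivial. This is enough to lift the invariance of the center, even when $f$ itself does not lift.

\begin{thm}\label{thm:type}
If finite posets $P$ and $Q$ are $k$-equivalent, then $R^{|P|}\simeq R^{|Q|}$ as associative $R$-algebras. In particular, the derived category of the incidence algebra $\Z P$ determines the spectrum $\Sigma^\infty_+|P|$, and that of $\F_pP$ determines its $p$-completion.
\end{thm}
\begin{proof}
Let $f$ and $E$ be as in Construction~\ref{con:torsor}, and let $\C=\Mod_R^P$. For a non-empty chain $\sigma\subseteq Q$, let $\C_\sigma\subseteq\C$ be the localizing subcategory generated by the lifts of the $E_q$ with $q\in\sigma$, and let $j_\sigma$ be its inclusion. Restriction of $R$-linear functors and the unit maps define maps of $R$-algebras
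\begin{equation}\label{eq:zigzag}
\End(\id_\C)\longrightarrow\Lim_\sigma\End(j_\sigma)\longleftarrow\Lim_\sigma R.
\end{equation}
The limits are taken over the finite poset of non-empty chains in $Q$, ordered by reverse inclusion. The right-hand term is $R^{|Q|}$, and the left-hand term is $R^{|P|}$ by Lemma~\ref{lem:center}.

Since $|\sigma|$ is contractible, $\cL_f$ has a section over $\sigma^\op$. This section is a perfect kernel for a functor $\Mod_R^\sigma\to\C$ which lifts $f\circ\iota_\sigma$. By Lemma~\ref{lem:nakayama}(i) the functor is fully faithful on compact objects, so it is an equivalence onto $\C_\sigma$. Consequently, $\End(j_\sigma)$ is perfect and its formation commutes with base change.

Under $f$, the base change of $\C_\sigma$ corresponds to the image of $\iota_\sigma\colon\Mod_k^\sigma\to\Mod_k^Q$. By Lemma~\ref{lem:center}, the base change of \eqref{eq:zigzag} is therefore
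\[
k^{|Q|}\longrightarrow\Lim_\sigma k^{|\sigma|}\longleftarrow\Lim_\sigma k.
\]
The first map is an equivalence because $|Q|$ is the homotopy colimit of its closed simplices, and the second because these simplices are contractible. By Lemma~\ref{lem:nakayama}(i), both maps in \eqref{eq:zigzag} are equivalences. The final assertions follow by passing to duals.
\end{proof}

Classically one knows that the cohomology ring $H^\ast(|P|;k)$ is a derived invariant of $kP$; see \cite{GeSch,Ric-functors} and compare \cite{Lad-sheaves}. By Theorem~\ref{thm:type}, the derived category of $\F_pP$ also determines $H^\ast(|P|;\F_p)$ as a module over the Steenrod algebra, as well as the $p$-primary torsion in the integral homology of $|P|$.

\section{Reflection functors and Poincar\'e duality}
\label{sec:reflection}

In this section we construct finite posets which are $\Z$-equivalent but not strongly stably equivalent. A classical reflection functor uses that the sum over the neighbors of a sink agrees with the product over them. We regard this as Poincar\'e duality for a manifold of dimension zero. In higher dimensions the same construction requires an orientation, and so it depends on the coefficients.

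From now on $R$ is an arbitrary ring spectrum. An \textbf{$R$-orientation} of a closed $d$-manifold $Z$ is a class $[Z]\in R_d(Z)$ whose image in $R_d(Z,Z\smallsetminus z)\cong\pi_0R$ is a unit for every $z\in Z$. A smooth closed manifold has an $R$-orientation if its stable tangent bundle has a Thom class in $R$-cohomology \cite[Ch.~V, \S2]{Rudyak}. The \textbf{face poset} of a simplicial complex is the set of its non-empty simplices, ordered by inclusion.

\begin{lem}\label{lem:poincare}
Let $K$ be the face poset of a triangulated closed $d$-manifold $Z$. An $R$-orientation of $Z$ induces an equivalence of $R$-linear functors
\[
\Sigma^d\Lim_K\simeq\colim_K\colon\Mod_R^K\to\Mod_R.
\]
\end{lem}
\begin{proof}
Every diagram $X$ maps to the constant diagram on its colimit. Together with evaluation on $[Z]$, this gives an $R$-linear transformation
\[
\Sigma^d\Lim_KX\to\Sigma^dR^Z\otimes_R\colim_KX\to\colim_KX.
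\]
Finite limits commute with colimits, so it suffices to show that this is invertible for $X=\one_{\geq x}$. In that case the colimit is $R$. By \eqref{eq:relative}, the limit is the module of $R$-valued cochains of the pair $(Z,Z\smallsetminus\st x)$, where $\st x$ is the open star of $x$. The transformation is evaluation on the image of $[Z]$ in the homology of this pair. If $z$ is the barycenter of $x$, then $Z\smallsetminus\st x$ is a deformation retract of $Z\smallsetminus z$. The claim thus follows from the definition of an orientation.
\end{proof}

\begin{con}\label{con:example}
Let $\xi$ be a real vector bundle of rank $r\geq1$ over $S^n$, $n\geq1$. Its Thom spectrum is $\Sigma^rC\alpha$, where $C\alpha=\bS\cup_\alpha e^n$ is the cone of an element $\alpha\in\pi_{n-1}\bS$. Up to sign, $\alpha$ is the image of $\xi$ under the $J$-homomorphism if $n\geq2$, and $\alpha=2$ for the M\"obius bundle over $S^1$.

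Let $Z$ be the sphere bundle of $\xi\oplus\mathbb{R}$, a closed manifold of dimension $d=n+r$. The unit vector of $\mathbb{R}$ defines a submanifold $Y\cong S^n$ of $Z$ with normal bundle $\xi$. We choose a triangulation of $Z$ in which $Y$ is a subcomplex and which has a vertex $w\notin Y$. We consider two face posets:
\begin{itemize}
\item $K_1$ is the face poset of the suspension $Y\ast\{v,v'\}$, a sphere of dimension $n+1$;
\item $K_2$ is the face poset of $Z$.
\end{itemize}
Let $P_0$ be the disjoint union $K_1\sqcup K_2$, with the following additional relations for $a\in K_1$ and $b\in K_2$:
\begin{align*}
b<a\quad&\text{if $b$ is a simplex of $Y$ and, as such, a face of $a$;}\\
v<b\quad&\text{if $w$ is a vertex of $b$.}
\end{align*}
These relations are stable under composition with those of $K_1$ and $K_2$. No two of them are composable, because $v$ and $w$ do not lie in $Y$. Hence $P_0$ is a poset.

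Let $U_i$ be the up-set and $D_i$ the down-set of $P_0$ generated by $K_i$. Writing $Y\subseteq K_2$ also for the set of simplices of $Y$, we have
\[
U_1=K_1\cup(K_2)_{\geq w},\quad U_2=K_2\cup(K_1\smallsetminus\{v,v'\}),\quad D_1=K_1\cup Y,\quad D_2=K_2\cup\{v\}.
\]
For $N\geq1$ we define two finite posets:
\begin{itemize}
\item $P_N$ is obtained from $P_0$ by adjoining $N$ minimal elements below $U_1$ and $N$ minimal elements below $U_2$;
\item $Q_N$ is obtained from $P_0$ by adjoining $N$ maximal elements above $D_1$ and $N$ maximal elements above $D_2$.
\end{itemize}
\end{con}

For every $x\in U_i$ there is a greatest element of $K_i$ below $x$. Indeed, for $x\notin K_i$ this is $v$ if $i=1$, and it is the simplex $x\cap Y$ if $i=2$. Similarly, for every $x\in D_i$ there is a least element of $K_i$ above $x$. For $x\notin K_i$ this is the copy of $x$ in $K_1$ if $i=1$, and it is $w$ if $i=2$. By cofinality we conclude that
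\begin{equation}\label{eq:cofinal}
\Lim_{U_i}\simeq\Lim_{K_i}\qquad\text{and}\qquad\colim_{K_i}\simeq\colim_{D_i}.
\end{equation}
Likewise, limits over $D_i^\op$ can be computed over $K_i^\op$.

\begin{prop}\label{prop:reflection}
If $\alpha$ maps to zero in $\pi_{n-1}R$, then $P_N$ and $Q_N$ are $R$-equivalent for every $N\geq 1$.
\end{prop}
\begin{proof}
By assumption the unit $\bS\to R$ extends over $C\alpha$, which means that $\xi$ has a Thom class. The stable tangent bundle of $Z$ is the pullback of $\xi$, so $Z$ is $R$-orientable. Spheres are $R$-orientable for every $R$. Lemma~\ref{lem:poincare} and \eqref{eq:cofinal} now give $R$-linear equivalences
\[
\colim_{D_i}X\simeq\Sigma^{d_i}\Lim_{U_i}X,\qquad X\in\Mod_R^{P_0},
\]
where $d_1=n+1$ and $d_2=d$.

By Lemma~\ref{lem:cones}, a diagram on $Q_N$ consists of a diagram $X$ on $P_0$ and, for $i=1,2$, of $N$ maps with source $\colim_{D_i}X$. By stability, passing to fibers identifies such maps with maps whose target is $\colim_{D_i}X$. After desuspending $d_i$ times, these become maps with target $\Lim_{U_i}X$. By Lemma~\ref{lem:cones} again, the resulting data are the diagrams on $P_N$.
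\end{proof}

To distinguish $P_N$ from $Q_N$ we study the growth of $\Theta$ as a function of $N$. Let $h_\ast$ be a homology theory on finite spectra with values in modules of finite length over some ring, and let $\ell(X)$ be the length of $h_0(X)$.

\begin{lem}\label{lem:growth}
Let $P_0$ be any finite poset with up-sets $U_1$ and $U_2$, and let $P_N$ be obtained by adjoining $N$ minimal elements below each of them. Consider the finite spectra $H_{ij}=\Lim_{U_i}\one_{U_i\cap U_j}$. Then
\[
\ell\big(\Theta(P_N)\big)=N^2\sum_{i,j=1}^2\ell\big(\Sigma^{-2}H_{ij}\otimes H_{ji}\big)+O(N).
\]
If $h_\ast$ is a shift of ordinary homology with coefficients in a field, then the error term is bounded independently of the field.
\end{lem}
\begin{proof}
Write $P=P_N=P_0\sqcup I$. For a convex subset $S\subseteq P$ we define diagrams on $P^\op\times P$ by
\[
\Delta_S=\one_{\{(x,y)\,\mid\,x\leq y,\ x\in S\}}\qquad\text{and}\qquad\nabla_S=\one_{\{(x,y)\,\mid\,y\leq x,\ y\in S\}}.
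\]
For singletons these are external products, $\Delta_{\{a\}}=\one_{\{a\}}\boxtimes\one_{\geq a}$ and $\nabla_{\{b\}}=\one_{\geq b}\boxtimes\one_{\{b\}}$. Applying pointwise duality in the first variable, we obtain
\[
\hom(\nabla_{\{b\}},\Delta_{\{a\}})\simeq e(a,b)\otimes e(b,a),\qquad e(a,b)=\hom_{\Sp^P}(\one_{\{a\}},\one_{\geq b}).
\]
The cofiber sequence $\one_{>a}\to\one_{\geq a}\to\one_{\{a\}}$ shows that
\[
e(a,b)\simeq\fib\big((\one_{\geq b})_a\to\Lim_{P_{>a}}\one_{\geq b}\big).
\]
Since $P_{>a}$ is always contained in $P_0$, the spectra $e(a,b)$ belong to a finite list of finite spectra which does not depend on $N$. If $a\neq b$ are new elements, adjoined below $U_i$ and $U_j$ respectively, then $e(a,b)\simeq\Sigma^{-1}H_{ij}$.

There are cofiber sequences $\Delta_I\to\Delta\to\Delta_{P_0}$ and $\nabla_{P_0}\to\nabla\to\nabla_I$. The diagrams $\Delta_{P_0}$ and $\nabla_{P_0}$ are iterated extensions of the diagrams associated to the elements of $P_0$. As $I$ is discrete, $\Delta_I$ and $\nabla_I$ are the direct sums of the diagrams associated to the elements of $I$. We thus obtain a map
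\[
\bigoplus_{a,b\in I}e(a,b)\otimes e(b,a)\simeq\hom(\nabla_I,\Delta_I)\to\hom(\nabla,\Delta)=\Theta(P).
\]
Its cofiber is an iterated extension of the spectra $e(a,b)\otimes e(b,a)$ for which $a$ or $b$ lies in $P_0$, and there are $O(N)$ such pairs. By the long exact sequence, the values of $\ell$ on the source and the target differ by $O(N)$. For each $(i,j)$, the source has $N^2+O(N)$ summands $\Sigma^{-2}H_{ij}\otimes H_{ji}$, and only $2N$ summands with $a=b$ remain. This proves the formula. For field coefficients, all error terms are bounded in terms of the numbers of cells of the spectra in our finite list.
\end{proof}

\begin{thm}\label{thm:counter}
Let $P_N$ and $Q_N$ be as in Construction~\ref{con:example}, with $N$ sufficiently large.
\begin{enumerate}
\item If $n\geq2$ and $\alpha\neq0$, then $P_N$ and $Q_N$ are equivalent over every ring spectrum in which $\alpha$ vanishes, but $\Sp^{P_N}\not\simeq\Sp^{Q_N}$.
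\item If $\xi$ is the M\"obius bundle, then $P_N$ and $Q_N$ are derived equivalent over a field if and only if this field has characteristic~$2$.
\end{enumerate}
\end{thm}
\begin{proof}
The positive assertions are Proposition~\ref{prop:reflection}. For the negative ones, Lemma~\ref{lem:theta} shows that it suffices to distinguish $\Theta(P_N)$ from $\Theta(Q_N^\op)$. Lemma~\ref{lem:growth} applies to $P_N$. It also applies to $Q_N^\op$, which is built from $P_0^\op$ and its up-sets $D_1$ and $D_2$. Let $H_{ij}$ and $H'_{ij}$ be the corresponding spectra. We compute them by restricting to $K_i$, as in \eqref{eq:cofinal}, and then using \eqref{eq:relative}.

The diagonal terms agree, since $H_{ii}\simeq\bS^{|K_i|}\simeq H'_{ii}$. The remaining terms are the Spanier--Whitehead duals of the following pointed spaces:
\begin{align*}
H_{12}\colon&\quad |K_1|/\{v,v'\}\simeq S^1\vee S^{n+1},
&H_{21}\colon&\quad Z/(Z\smallsetminus\st w)\simeq S^d,\\
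H'_{12}\colon&\quad |K_1|/|K_1\smallsetminus\{v\}|\simeq S^{n+1},
&H'_{21}\colon&\quad |K_2|/|K_2\smallsetminus Y|\simeq\mathrm{Th}(\xi).
\end{align*}
In the second line we use that the order complex of the simplices outside a subcomplex is a deformation retract of the complement of that subcomplex, and that $\xi$ is the normal bundle of $Y$. Since $n+1+r=d+1$, it follows that
\[
H_{12}\otimes H_{21}\simeq\big(\Sigma^{d+1}(\bS\oplus\Sigma^n\bS)\big)^\vee\qquad\text{and}\qquad H'_{12}\otimes H'_{21}\simeq\big(\Sigma^{d+1}C\alpha\big)^\vee.
\]
Now $(C\alpha)^\vee\simeq\Sigma^{-n}C\alpha$. With $s=d+n+3$, Lemma~\ref{lem:growth} therefore gives
\begin{equation}\label{eq:difference}
\ell(\Theta(P_N))-\ell(\Theta(Q_N))=2N^2\Big(\ell\big(\Sigma^{-s}(\bS\oplus\Sigma^n\bS)\big)-\ell\big(\Sigma^{-s}C\alpha\big)\Big)+O(N).
\end{equation}

In case (i), let $m$ be the order of the finite group $\pi_{n-1}\bS$. We take
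\[
h_0(X)=\pi_{n-1-s}(X\otimes\bS/m),
\]
which is a finite abelian group for finite $X$. Its value on $\Sigma^{-s}(\bS\oplus\Sigma^n\bS)$ is $\pi_{n-1}(\bS/m)$. Its value on $\Sigma^{-s}C\alpha$ is the quotient of this group by the image of $\alpha$. That image is non-zero, because $\pi_{n-1}\bS\to\pi_{n-1}(\bS/m)$ is injective by the choice of $m$. Hence \eqref{eq:difference} is positive for large $N$, and $\Theta(P_N)\not\simeq\Theta(Q_N)$.

In case (ii), let $k$ be a field of characteristic different from $2$, and take $h_0(X)=H_{-s}(X;k)$. Since $\alpha=2$, we have $k\otimes C\alpha=0$. So \eqref{eq:difference} equals $2N^2+O(N)$, uniformly in $k$. For large $N$ we conclude that $\Theta_k(P_N)\not\simeq\Theta_k(Q_N)$ for all such fields at once.
\end{proof}

\begin{cor}\label{cor:counter}
For every $t\geq0$ there are finite posets which are equivalent over $\Z$, over $\tau_{\leq t}\bS$, and over $\mathrm{MU}$, but which are not strongly stably equivalent.
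\end{cor}
\begin{proof}
The image of the $J$-homomorphism in $\pi_{4j-1}\bS$ is non-zero for every $j\geq1$ \cite{Adams}. We apply Theorem~\ref{thm:counter}(i) to a non-zero element $\alpha$ in this image, with $4j-1>t$. It vanishes in each of the three ring spectra for degree reasons.
\end{proof}

The simplest example arises from the Hopf bundle over $S^2$. In this case $\alpha=\eta$, and $Z$ is an oriented $4$-manifold without a spin structure.

\section{A cubical perspective on change of coefficients}
\label{sec:cubes}

We end with a second family of examples, for which one can say exactly over which ring spectra an equivalence exists. They are based on the fact that a cube in a stable $\infty$-category is cartesian if and only if it is cocartesian \cite[Prop.~1.2.4.13]{HA}.

\begin{con}\label{con:cube}
Let $V$ be a finite set and let $B$ be the poset of all subsets of $V$. Let $A$ be a non-empty simplicial complex with vertices in $V$, such that $V$ itself is not a simplex. We set
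\[
W=\{V\smallsetminus\sigma\mid\sigma\text{ is a non-empty simplex of }A\}\subseteq B\smallsetminus\{\emptyset,V\},
\]
so that $|W|\cong A$. We define two posets, each with as many elements as $B$:
\begin{itemize}
\item $P_A$ is obtained from $B\smallsetminus\{\emptyset\}$ by adjoining a minimal element below the up-set $W\cup\{V\}$;
\item $Q_A$ is obtained from $B\smallsetminus\{V\}$ by adjoining a minimal element below the up-set $W$.
\end{itemize}
The poset $P_A$ has the greatest element $V$, so $|P_A|$ is contractible. The space $|Q_A|$ is obtained from a contractible complex by attaching a cone on $|W|$. It is hence homotopy equivalent to the unreduced suspension $\Sigma A$.
\end{con}

\begin{thm}\label{thm:cube}
The following are equivalent for a ring spectrum $R$.
\begin{enumerate}
\item The posets $P_A$ and $Q_A$ are $R$-equivalent.
\item The spectrum $R\otimes\Sigma^\infty\Sigma A$ is zero.
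\end{enumerate}
Consequently, for every finite spectrum $F$ there are finite posets which are $R$-equivalent if and only if $R\otimes F=0$.
\end{thm}
\begin{proof}
If (i) holds, then Lemma~\ref{lem:center} gives an equivalence of $R$-algebras $R\simeq R^{\Sigma A}$. So the unit $R\to R^{\Sigma A}$ is invertible, and (ii) follows by duality.

Conversely, bicartesian cubes are precisely the right Kan extensions from $B\smallsetminus\{\emptyset\}$, and also precisely the left Kan extensions from $B\smallsetminus\{V\}$. By Lemma~\ref{lem:cones}, a diagram on $P_A$ is therefore a bicartesian cube $X$ together with a map to $\Lim_{W\cup\{V\}}X$. Likewise, a diagram on $Q_A$ is a bicartesian cube $X$ together with a map to $\Lim_WX$. By \eqref{eq:relative}, the fiber of the restriction map $\Lim_{W\cup\{V\}}X\to\Lim_WX$ is
\[
\Lim_{W\cup\{V\}}\big(X_V\otimes_R\one_{\{V\}}\big)\simeq X_V\otimes_R\big(R\otimes\Sigma^\infty\Sigma A\big)^\vee.
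\]
If (ii) holds, then this fiber vanishes for all $X$, and we obtain the desired $R$-equivalence.

Finally, every finite spectrum is a shift of $\Sigma^\infty\Sigma A$ for some $A$ as in Construction~\ref{con:cube}.
\end{proof}

\begin{egs}
\leavevmode
\begin{enumerate}
\item Let $A$ be the triangulation of $\mathbb{RP}^2$ with six vertices. Then $P_A$ and $Q_A$ have $64$ elements, and they are derived equivalent over a field if and only if its characteristic is not $2$. This is complementary to Theorem~\ref{thm:counter}(ii).
\item Taking a Moore spectrum for $F$, we obtain posets which are derived equivalent in all characteristics except for a prescribed finite set of primes.
\item Taking for $F$ a finite spectrum of type $h+1$ at a prime $p$, we obtain posets which are equivalent over Morava $E$-theory of height $h$, but not over Morava $E$-theory of height $h+1$.
\end{enumerate}
\end{egs}

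\begin{rmk}
Suppose that $R$ is a ring spectrum such that $R$-equivalent finite posets are always strongly stably equivalent. By Theorem~\ref{thm:cube}, $R$ annihilates no non-zero finite spectrum. By Theorem~\ref{thm:counter}, the unit $\pi_\ast\bS\to\pi_\ast R$ is injective on the image of $J$ in positive degrees. Hence no ordinary ring, and no ring spectrum which is bounded above or has homotopy groups in even degrees only, can replace the sphere spectrum as a test for strong stable equivalence. For posets with a least or a greatest element, on the other hand, Corollary~\ref{cor:lift} says that the integers suffice.
\end{rmk}

\begin{thebibliography}{DJW21}

\bibitem[Ada66]{Adams}
J.~F. Adams.
\newblock On the groups $J(X)$. IV.
\newblock {\em Topology}, 5:21--71, 1966.

\bibitem[Aok23]{Aoki}
K.~Aoki.
\newblock Posets for which Verdier duality holds.
\newblock {\em Selecta Math. (N.S.)}, 29, 2023.

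\bibitem[BGP73]{BGP}
I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev.
\newblock Coxeter functors and Gabriel's theorem.
\newblock {\em Uspekhi Mat. Nauk}, 28(2):19--33, 1973.

\bibitem[Bha16]{Bhatt}
B.~Bhatt.
\newblock Algebraization and Tannaka duality.
\newblock {\em Camb. J. Math.}, 4:403--461, 2016.

\bibitem[DJW21]{DJW}
T.~Dyckerhoff, G.~Jasso, and T.~Walde.
\newblock Generalised BGP reflection functors via the Grothendieck construction.
\newblock {\em Int. Math. Res. Not.}, 2021.

\bibitem[GS83]{GeSch}
M.~Gerstenhaber and S.~D. Schack.
\newblock Simplicial cohomology is Hochschild cohomology.
\newblock {\em J. Pure Appl. Algebra}, 30:143--156, 1983.

\bibitem[Gro16]{Groth}
M.~Groth.
\newblock Characterizations of abstract stable homotopy theories.
\newblock arXiv preprint, 2016.

\bibitem[GPS14]{GPS}
M.~Groth, K.~Ponto, and M.~Shulman.
\newblock Mayer--Vietoris sequences in stable derivators.
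\newblock {\em Homology Homotopy Appl.}, 16:265--294, 2014.

\bibitem[GS17]{GSh}
M.~Groth and M.~Shulman.
\newblock Generalized stability for abstract homotopy theories.
\newblock arXiv:1704.08084, 2017.

\bibitem[G\v{S}16a]{GS-A}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Abstract representation theory of Dynkin quivers of type~$A$.
\newblock {\em Adv. Math.}, 293:856--941, 2016.

\bibitem[G\v{S}16b]{GS-tree}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Tilting theory for trees via stable homotopy theory.
\newblock {\em J. Pure Appl. Algebra}, 220:2324--2363, 2016.

\bibitem[G\v{S}18a]{GS-acyclic}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Abstract tilting theory for quivers and related categories.
\newblock {\em Ann. K-Theory}, 3:71--124, 2018.

\bibitem[G\v{S}18b]{GS-basic}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Tilting theory via stable homotopy theory.
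\newblock {\em J. Reine Angew. Math.}, 743:29--90, 2018.

\bibitem[Hap87]{Happel}
D.~Happel.
\newblock On the derived category of a finite-dimensional algebra.
\newblock {\em Comment. Math. Helv.}, 62:339--389, 1987.

\bibitem[Kle01]{Klein}
J.~R. Klein.
\newblock The dualizing spectrum of a topological group.
\newblock {\em Math. Ann.}, 319:421--456, 2001.

\bibitem[Lad07]{Lad-universal}
S.~Ladkani.
\newblock Universal derived equivalences of posets.
\newblock arXiv:0705.0946, 2007.

\bibitem[Lad08]{Lad-sheaves}
S.~Ladkani.
\newblock On derived equivalences of categories of sheaves over finite posets.
\newblock {\em J. Pure Appl. Algebra}, 212:435--451, 2008.

\bibitem[Lur15]{Lur-rotation}
J.~Lurie.
\newblock Rotation invariance in algebraic $K$-theory.
\newblock Preprint, 2015.

\bibitem[Lur17]{HA}
J.~Lurie.
\newblock {\em Higher Algebra}.
\newblock Available from the author's webpage, 2017.

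\bibitem[Lur18]{SAG}
J.~Lurie.
\newblock {\em Spectral Algebraic Geometry}.
\newblock Available from the author's webpage, 2018.

\bibitem[Ren09]{Renaudin}
O.~Renaudin.
\newblock Plongement de certaines th\'eories homotopiques de Quillen dans les d\'erivateurs.
\newblock {\em J. Pure Appl. Algebra}, 213:1916--1935, 2009.

\bibitem[Ric91a]{Ric-functors}
J.~Rickard.
\newblock Derived equivalences as derived functors.
\newblock {\em J. London Math. Soc. (2)}, 43:37--48, 1991.

\bibitem[Ric91b]{Ric-lift}
J.~Rickard.
\newblock Lifting theorems for tilting complexes.
\newblock {\em J. Algebra}, 142:383--393, 1991.

\bibitem[Rud98]{Rudyak}
Yu.~B. Rudyak.
\newblock {\em On Thom Spectra, Orientability, and Cobordism}.
\newblock Springer Monographs in Mathematics. Springer, 1998.

\end{thebibliography}

\end{document}
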